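\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pf}{\noindent{\bf Proof} \ }
\newcommand{\eop}{\ $\Box$\vspace{2ex}}

\begin{document}

\begin{center}
{\large\bf Brownian motions in Banach-Lie groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ We classify the continuous processes with stationary independent increments in an arbitrary separable Banach-Lie group. Each of them is the development of a unique Wiener process with drift in the Lie algebra. A Wiener process occurs in this way if and only if its L\'evy area, formed with the Lie bracket, takes values in the Lie algebra. This condition is automatic when the Lie algebra has nontrivial type, and it can fail for compact operators on a Hilbert space.
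\end{quote}

\section{Introduction}

A continuous process in $\bR^d$ that starts at $0$ and has stationary independent increments is of the form $bt+W_t$, where $W_t$ is a Wiener process. Its distribution is thus described by a pair $(b,\gamma)$ of a vector and a centered Gaussian measure, and every such pair occurs. The same holds in a separable Banach space.

In a topological group $G$, a Brownian motion is a continuous process $x_t$, starting at the identity $e$, whose increments $x_s^{-1}x_t$ are stationary and independent. When $G$ is a Lie group with Lie algebra $\g$, K.~It\^o \cite{ito} constructed such processes from what is now written as the Stratonovich equation
\begin{equation}
x_t^{-1}\circ dx_t=b\,dt+dW_t, \label{sde}
\end{equation}
with $b\in\g$ and $W_t$ a Wiener process in $\g$. Yosida \cite{yosida}, answering a question of S.~It\^o, showed that there are no others. Jumps were included by Hunt \cite{hunt}, non-stationary increments by Feinsilver \cite{fein}, and fixed jumps by Liao \cite{liao}.

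Does the construction (\ref{sde}) still give all Brownian motions when $G$ has infinite dimension? This question is discussed in the introduction of Tsirelson \cite{tsir}, who divides it in two. One has first to find a linear noise that generates the process, and then to realize this noise in the tangent space of $G$ so that (\ref{sde}) holds. The first part is solved in \cite{tsir} for commutative groups and for groups with a faithful unitary representation. Diffeomorphism groups were treated by Baxendale \cite{bax}, and multiplicative processes of Hilbert space operators by Skorokhod \cite{skor}.

The most direct infinite dimensional analogues of Lie groups are the Banach-Lie groups. They include the invertible groups of Banach algebras, the unitary groups of $C^*$-algebras and the groups of continuous loops. For these, (\ref{sde}) has been solved under geometric assumptions on the model space \cite{be}, in particular groups \cite{dg,gordina}, and, by the theory of rough paths \cite{lyons}, when $W_t$ has a L\'evy area in a suitable tensor product \cite{llq}. Processes with independent increments in a general Banach-Lie group were recently taken up by Behme, Riedle and Thaqi \cite{brt}, who study their regularity. To our knowledge it has remained open whether a Brownian motion in such a group must come from a Wiener process in $\g$, and which Wiener processes arise.

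We answer both questions for all separable Banach-Lie groups. Every Brownian motion solves (\ref{sde}), in the sense of rough paths, for a unique $b$ and a unique Wiener process $W_t$ in $\g$. A Wiener process arises if and only if its area $\frac12\int_0^1[W_t,dW_t]$, which is always defined against each linear functional, is a $\g$-valued random variable. Sufficiency of this condition is what rough path theory predicts. The main point is the converse: continuity of the paths forces both $W_t$ and its area to exist in the norm of $\g$. No geometric property of $\g$ and no faithful representation of $G$ is assumed.

The plan of the proof is taken from \cite{liao}, which builds on \cite{fein}. The increments over a partition are centered at their means, the means produce the drift, and the covariances of the centered increments produce the noise. The essential bound is obtained in \cite[\S4]{liao} by contradiction. If it failed, there would be shrinking time intervals on which the characteristics keep a fixed small size, although the process is almost constant. There the contradiction comes from compactness and a martingale problem. In our setting there is no local compactness, there may be no smooth bump functions, and covariances do not control norms. We apply the same device to the conditional expectations of the process given finitely many coordinates of the noise, an operation known as filtering in the theory of flows \cite{ljr}. The contradiction then comes from Brownian scaling and a sewing argument. Our two sewing lemmas are variants of those in \cite{davie,fpm,lyons}. Jumps and non-stationary increments are not treated here.

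The results are stated in \S\ref{secmain}. In \S\ref{secmean} we obtain a second order expansion for almost multiplicative arrays in a Banach space, subject to two conditions (A) and (B), which are established in \S\ref{secAB}. The process with a given noise is constructed in \S\ref{secdev}, and the noise of a given process in \S\ref{secrep}. The condition on the area is examined in \S\ref{secadm}.

All Banach spaces are real, and $\|\cdot\|_p$ is the $L^p$ norm of a random vector. We write $\Delta_n$ for the set of dyadic intervals $[k2^{-n},(k+1)2^{-n}]$, $k\ge0$. For a dyadic interval $I$, its length is always denoted by $h$, and its left and right halves by $I'$ and $I''$. A subscript $I=[s,t]$ means the same as the subscript $s,t$. The value of a constant $C$ may change from line to line.

\section{Brownian motions and developments} \label{secmain}

Let $G$ be a connected Banach-Lie group whose Lie algebra $\g$ is separable, normed so that $\|[\xi,\eta]\|\le\|\xi\|\,\|\eta\|$. We recall some standard facts, see \cite{bourbaki,upmeier}. The norm defines a complete left invariant length metric $r$ on $G$. The map $\xi\mapsto e^\xi$ is bi-Lipschitz from a ball around $0$ onto a neighborhood of $e$, with inverse $\log$. The adjoint representation is norm continuous, $\Ad(e^\xi)=e^{\ad\xi}$, and
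\begin{equation}
r(xg,yg)\le\|\Ad(g^{-1})\|\,r(x,y). \label{right}
\end{equation}
For small $\xi$ and $\eta$, with $\rho=\|\ad\xi\|+\|\ad\eta\|$, the Campbell-Hausdorff series gives
\begin{equation}
\log(e^\xi e^\eta)=\xi+\eta+\tfrac12[\xi,\eta]+\tfrac1{12}\big((\ad\xi)^2\eta+(\ad\eta)^2\xi\big)+O(\rho^3). \label{bch}
\end{equation}
The remainder has this form because, in Dynkin's formula, each term of degree $k$ is a product of $k-1$ operators $\ad\xi$ or $\ad\eta$ applied to $\xi$ or $\eta$. For a path $x_t$ in $G$ we put $x_{s,t}=x_s^{-1}x_t$.

Let $X$ be a separable Banach space. A Wiener process in $X$ is a centered Brownian motion $W_t$ in the additive group of $X$, and $W_{s,t}=W_t-W_s$. It has an expansion $W_t=\sum_kV_k\beta^k_t$, convergent in every $L^p$, where $V_k\in X$ and the $\beta^k$ are independent standard real Brownian motions \cite{bogachev}. Let $\Gamma:X\times X\to X$ be a bounded bilinear map. For $\phi\in X^*$, consider
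\begin{equation}
\sum_{j,k}\phi(\Gamma(V_j,V_k))\int_s^t\beta^j_{s,u}\,d\beta^k_u. \label{scalar}
\end{equation}
The It\^o integrals are orthogonal and have the same variance, and the squares of the coefficients sum to $E\,\phi(\Gamma(W_{0,1},W_{1,2}))^2<\infty$. So the series converges in $L^2$. Its sum is the $L^2$ limit of the Riemann sums $\sum_i\phi(\Gamma(W_{s,t_i},W_{t_i,t_{i+1}}))$, and hence does not depend on the expansion.

We call $W$ {\em $\Gamma$-integrable} if there is a square integrable $X$-valued random variable $\bW_{0,1}$ such that, for each $\phi\in X^*$, $\phi(\bW_{0,1})$ equals (\ref{scalar}) with $s=0$ and $t=1$. By scaling, $\bW_{s,t}$ then exists for all $s<t$. It is a centered measurable function of the increments of $W$ on $[s,t]$, and
\begin{equation}
\bW_{s,u}=\bW_{s,t}+\bW_{t,u}+\Gamma(W_{s,t},W_{t,u}),\qquad s<t<u, \label{chen}
\end{equation}
\begin{equation}
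(W_{s,s+h},\bW_{s,s+h})\stackrel{d}{=}(\pm\sqrt h\,W_1,\ h\,\bW_{0,1})\quad\mbox{for either sign.} \label{scale}
\end{equation}
The conditional expectations of $W_t$ and $\bW_{s,t}$ given $\beta^1,\ldots,\beta^N$ are
\begin{equation}
W^N_t=\sum_{k\le N}V_k\beta^k_t,\qquad
\bW^N_{s,t}=\sum_{j,k\le N}\Gamma(V_j,V_k)\int_s^t\beta^j_{s,u}\,d\beta^k_u. \label{trunc}
\end{equation}
All $L^p$ norms, $1\le p<\infty$, are equivalent on Banach space valued Gaussian chaoses of order at most two \cite[\S3.2]{dlpg}. Thus $\bW_{s,t}=\lim_N\bW^N_{s,t}$ has moments of all orders.

When $X=\g$ and $\Gamma(\xi,\eta)=\frac12[\xi,\eta]$, we write $a_{s,t}$ for $\bW_{s,t}$ and say that $W$ {\em has an area}. This is a property of the distribution $\gamma$ of $W_1$, which is then called {\em admissible}. The area has a version such that, a.s.\ and uniformly on bounded intervals,
\begin{equation}
\|W_{s,t}\|=O((t-s)^\alpha),\qquad\|a_{s,t}\|=O((t-s)^{2\alpha})\qquad\mbox{for all }\alpha<1/2. \label{holder}
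\end{equation}
To see this, give $\g\times\g$ the group law $(w,a)(w',a')=(w+w',a+a'+\frac12[w,w'])$ and the complete left invariant metric defined by $\max(\|w\|,\|a\|^{1/2})$. Then apply Kolmogorov's criterion to $(W_t,a_{0,t})$.

Let $b\in\g$, let $W$ have an area, and put
\[\Xi_{s,t}=b(t-s)+W_{s,t}+a_{s,t}.\]
A continuous process $x_t$ in $G$ with $x_0=e$ is called a {\em development} of $(b,W)$ if for some $\theta>1$, a.s.\ and uniformly on bounded intervals,
\begin{equation}
r(x_{s,t},\,e^{\Xi_{s,t}})=O((t-s)^\theta). \label{dev}
\end{equation}
This is the usual pathwise meaning of (\ref{sde}).

\begin{theo} \label{thmain}
Every Brownian motion $x_t$ in $G$ is the development of a unique pair $(b,W)$, where $b\in\g$ and $W$ is a Wiener process in $\g$ that has an area. The pair is given by
\begin{equation}
bt+W_t=\lim_{n\to\infty}\sum_{I\in\Delta_n,\,I\subset[0,t]}\log x_I\quad\mbox{in probability}, \label{logx}
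\end{equation}
and on every interval the increments of $x$ and of $W$ generate the same $\sigma$-field, up to null sets.

Conversely, if $b\in\g$ and $W$ is a Wiener process in $\g$ that has an area, then $(b,W)$ has a unique development, and it is a Brownian motion in $G$. Hence the distributions of Brownian motions in $G$ correspond bijectively to the pairs $(b,\gamma)$ of a vector in $\g$ and an admissible centered Gaussian measure on $\g$.
\end{theo}

The Brownian case of the martingale formula of \cite{fein,hunt,liao} follows. As usual, $\xi\in\g$ acts on functions as a left invariant vector field.

\begin{coro} \label{comart}
Let $x_t$ be a Brownian motion in $G$ with pair $(b,\gamma)$. Its paths are a.s.\ locally $\alpha$-H\"older for every $\alpha<1/2$. Let $f$ be a bounded $C^3$ function on $G$ such that the first three derivatives of $\xi\mapsto f(ge^\xi)$ are bounded on a fixed ball around $0$, uniformly in $g$. Then
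\[f(x_t)-\int_0^tLf(x_s)\,ds,\qquad Lf=bf+\frac12\int_\g\xi\xi f\,\gamma(d\xi),\]
is a martingale.
\end{coro}

In finite dimensions every $\gamma$ is admissible. In general this depends on the group.

\begin{theo} \label{thadm}
{\rm(a)} If $\g$ has Rademacher type $q>1$, then every centered Gaussian measure on $\g$ is admissible.

{\rm(b)} Let $G$ be the group of unitary operators $u$ on $\ell^2$ such that $u-1$ is compact. Then some centered Gaussian measure on $\g$ is not admissible, and so belongs to no Brownian motion in $G$.
\end{theo}

\noindent{\bf Remark 1} \ By (a), the finite dimensional classification holds without change for Hilbert-Lie groups, and for groups modeled on $L^p$ or on the Schatten class $S_p$ with $1<p<\infty$.

\section{Means and covariances} \label{secmean}

Fix a Brownian motion $x_t$ in $G$. In this section and the next, it serves only as a source of stationary independent increments. Fix also $p\ge2$, a separable Banach space $X$ and a bounded bilinear map $\Gamma:X\times X\to X$. After rescaling the norm, we have $\|\Gamma(\xi,\eta)\|\le\|\xi\|\,\|\eta\|$. Put
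\[\xi\star\eta=\xi+\eta+\Gamma(\xi,\eta).\]
This operation need not be associative. The weak norm of a random vector $\xi$ is
\[|\xi|_w=\sup\{\|\phi(\xi)\|_2:\ \phi\in X^*,\ \|\phi\|\le1\}.\]
If $\xi$ and $\eta$ are independent, then conditioning on $\eta$ shows that
\begin{equation}
\|\Gamma(\xi,\eta)\|_p\le\|\xi\|_p\|\eta\|_p,\qquad
\max(|\Gamma(\xi,\eta)|_w,\,|\Gamma(\eta,\xi)|_w)\le|\xi|_w\|\eta\|_2. \label{indep}
\end{equation}

An {\em array} is a family of $X$-valued random variables $F_I$ in $L^p$, indexed by the dyadic intervals of length at most some $h_0$, such that $F_{[s,s+h]}$ is a Borel function, depending only on $h$, of the path $(x_{s,s+u})_{0\le u\le h}$. So terms with non-overlapping intervals are independent, and terms with intervals of equal length have the same distribution. A Wiener process is called {\em adapted} if its increments form an array. The defect of an array is
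\[\delta F_I=F_I-F_{I'}\star F_{I''}.\]
We call $F$ {\em multiplicative} if $\delta F=0$. We call it {\em infinitesimal} if, as $h\to0$, $\|F_I\|_p\to0$ and $P(\|F_I\|>\varepsilon)=o(h)$ for every $\varepsilon>0$.

\begin{prop} \label{prarray}
Let $F$ be an infinitesimal array with $\|\delta F_I\|_p=O(h^{3/2})$. Then there are $b\in X$ and an adapted $\Gamma$-integrable Wiener process $W$ in $X$ such that
\[\|F_I-bh-W_I-\bW_I\|_p=O(h^{3/2}).\]
\end{prop}

No rate of decay is assumed for $\|F_I\|_p$. The proof will be completed in \S\ref{secAB}. It begins with a sewing lemma whose uniqueness part requires only the weak norm.

\begin{lemm} \label{lesew}
{\rm(a)} Let $F$ be an array with $\|F_I\|_p\le1/10$ and $\|\delta F_I\|_p\le Kh^{3/2}$ for $h\le h_0$, where $Kh_0^{3/2}\le1/100$. Then there is a multiplicative array $\hat F$ with $\|\hat F_I-F_I\|_p\le10Kh^{3/2}$ for $h\le h_0$.

{\rm(b)} Let $F$ and $H$ be multiplicative arrays with $\|F_I\|_p\to0$, $\|H_I\|_p\to0$ and $|F_I-H_I|_w=O(h^{3/2})$. Then $F_I=H_I$ a.s.\ whenever both are defined.
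\end{lemm}

\pf For any two arrays $F$ and $H$, with $D=F-H$,
\[F_{I'}\star F_{I''}-H_{I'}\star H_{I''}=D_{I'}+D_{I''}+\Gamma(D_{I'},F_{I''})+\Gamma(H_{I'},D_{I''}).\]
Define $(\Phi F)_I=F_{I'}\star F_{I''}$, and note that $2(1+\frac15)2^{-3/2}<\frac9{10}$. By (\ref{indep}), on arrays whose terms have $L^p$ norm at most $1/5$, the map $\Phi$ contracts both
\[d(F,H)=\sup_Ih^{-3/2}\|F_I-H_I\|_p\quad\mbox{and}\quad d_w(F,H)=\sup_Ih^{-3/2}|F_I-H_I|_w\]
by the factor $9/10$.

In (a), the ball $\{H:d(F,H)\le10K\}$ is complete and consists of such arrays. Since $d(\Phi F,F)\le K$, it is mapped into itself. Take $\hat F$ to be the fixed point.

In (b), restrict to intervals so short that the norms are at most $1/5$. Then $d_w(F,H)$ is finite and at most $\frac9{10}d_w(F,H)$, so it is zero. As $X$ is separable, $F_I=H_I$ a.s. Multiplicativity extends this to longer intervals. \eop

Next we center the array. Put $Z_I=F_I-E(F_I)$.

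\begin{lemm} \label{lemean}
Let $F$ be multiplicative with $\|F_I\|_p\to0$. Then there is $b\in X$ with $E(F_I)=bh+O(h^2)$. Moreover, there is a constant $C$ such that for every bounded linear map $T$ from $X$ to a Hilbert space,
\begin{equation}
\|TZ_I\|_2\le C\|T\|\sqrt h. \label{hilb}
\end{equation}
\end{lemm}

\pf Let $m_n=E(F_I)$ for $I\in\Delta_n$. Then $m_n\to0$, and by independence
\[m_n=2m_{n+1}+\Gamma(m_{n+1},m_{n+1}).\]
So $\|m_n\|\ge2^{3/4}\|m_{n+1}\|$ for large $n$, and $m_n=O(2^{-3n/4})$. Hence $2^nm_n-2^{n+1}m_{n+1}=O(2^{-n/2})$, and $2^nm_n$ has a limit $b$. Now $m_n=O(2^{-n})$, so these differences are in fact $O(2^{-n})$. This proves the first claim.

For $I\in\Delta_n$, subtracting the means gives
\begin{equation}
Z_I=Z_{I'}+Z_{I''}+\Gamma(Z_{I'},Z_{I''})+M_I,\qquad
M_I=\Gamma(Z_{I'},m_{n+1})+\Gamma(m_{n+1},Z_{I''}), \label{center}
\end{equation}
where $\|M_I\|_2\le Ch$. Since $Z_{I'}$ and $Z_{I''}$ are independent and centered, the Hilbert space valued variables $TZ_{I'}$, $TZ_{I''}$ and $T\Gamma(Z_{I'},Z_{I''})$ are orthogonal. Thus $v_n=\|TZ_I\|_2$ satisfies $v_n\ge\sqrt2\,v_{n+1}-C\|T\|2^{-n}$, that is,
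\[2^{(n+1)/2}v_{n+1}\le2^{n/2}v_n+C\|T\|2^{-n/2}.\]
Summing over $n$ yields (\ref{hilb}). \eop

In particular $|Z_I|_w\le C\sqrt h$. Let $\xi$ be square integrable and independent of $Z_I$, and let $\|\phi\|\le1$. The map $y\mapsto\phi(\Gamma(\xi,y))$ from $X$ to $L^2$ has norm at most $|\xi|_w$, so (\ref{hilb}) gives
\begin{equation}
|\Gamma(\xi,Z_I)|_w\le C\sqrt h\,|\xi|_w. \label{weakprod}
\end{equation}
For the last two terms of (\ref{center}) we obtain
\begin{equation}
|\Gamma(Z_{I'},Z_{I''})|_w\le Ch,\qquad|M_I|_w\le Ch^{3/2}. \label{weakterms}
\end{equation}

\begin{lemm} \label{lenoise}
Let $F$ be multiplicative and infinitesimal. Then there are at most countably many independent adapted standard real Brownian motions $\beta^k$, and vectors $V_k\in X$, such that for every $\phi\in X^*$, $\sum_k\phi(V_k)^2<\infty$ and
\begin{equation}
\Big\|\phi(Z_I)-\sum_k\phi(V_k)\beta^k_I\Big\|_2\le C\|\phi\|h. \label{weaklin}
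\end{equation}
\end{lemm}

\pf For $2^{-n}\le h$, let $S^n_I$ be the sum of the $Z_J$ over $J\in\Delta_n$ with $J\subset I$. By (\ref{center}) and (\ref{weakterms}), $S^n_I-S^{n+1}_I$ is a sum of $2^nh$ independent centered terms, each of weak norm at most $C2^{-n}$. So its weak norm is at most $C\sqrt h\,2^{-n/2}$. Hence $\phi(S^n_I)$ converges in $L^2$ to some $w_I(\phi)$, and
\begin{equation}
\|\phi(Z_I)-w_I(\phi)\|_2\le C\|\phi\|h. \label{wI}
\end{equation}

The limit is centered, linear in $\phi$ and additive in $I$. The largest summand of $S^n_I$ tends to $0$ in probability because $F$ is infinitesimal. So $w_I(\phi)$ is Gaussian, by the classical criterion for sums of independent variables \cite[chapter~5]{kall}. It follows that the $w_I(\phi)$ are the increments of jointly Gaussian adapted real Wiener processes $w_t(\phi)$.

The Gaussian space spanned by the $w_1(\phi)$ is separable. By the Gram-Schmidt procedure, it has an orthonormal basis of the form $w_1(\phi_k)$. Put $\beta^k=w(\phi_k)$ and $c_k(\phi)=E[w_1(\phi)\beta^k_1]$. Then $w_I(\phi)=\sum_kc_k(\phi)\beta^k_I$. By (\ref{wI}) and the Cauchy-Schwarz inequality,
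\[\big|\phi\big(h^{-1}E[Z_I\beta^k_I]\big)-c_k(\phi)\big|\le C\|\phi\|\sqrt h.\]
This is uniform in $\phi$, so $h^{-1}E[Z_I\beta^k_I]$ converges in $X$ as $h\to0$. Its limit $V_k$ satisfies $\phi(V_k)=c_k(\phi)$. \eop

So far the noise exists only against linear functionals. The next lemma shows that if it exists in $X$ together with its iterated integral, then the expansion holds in norm. It will be essential that the constants in the conclusion are numerical.

\begin{lemm} \label{leexp}
Let $F$ and $b$ be as in Lemma~\ref{lemean}. Let $W$ be an adapted $\Gamma$-integrable Wiener process in $X$ with $|Z_I-W_I|_w=O(h)$, and put
\begin{equation}
\Lambda=\max\big(1,\ \|b\|^{1/2},\ \|W_1\|_p,\ \|\bW_{0,1}\|_p^{1/2}\big). \label{Lambda}
\end{equation}
Then whenever $h\le h_0$ and $u=\Lambda\sqrt h\le1/30$,
\[\|F_I-bh-W_I-\bW_I\|_p\le80u^3.\]
\end{lemm}

\pf Let $H_I=bh+W_I+\bW_I$. By (\ref{scale}), $\|W_I\|_p\le u$ and $\|H_I-W_I\|_p\le2u^2$. By (\ref{chen}),
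\[\delta H_I=\Gamma(W_{I'},W_{I''})-\Gamma(H_{I'},H_{I''}).\]
So for $u\le1/30$ we have $\|H_I\|_p\le1/10$ and $\|\delta H_I\|_p\le4u^3+4u^4\le8u^3$. Lemma~\ref{lesew}(a), with $K=8\Lambda^3$, gives a multiplicative array $\hat H$ with $\|\hat H_I-H_I\|_p\le80u^3$ in this range. We claim that $F=\hat H$. By Lemma~\ref{lesew}(b), it is enough to prove $|F_I-H_I|_w=O(h^{3/2})$, where the constant may now depend on $F$ and $W$ in any way.

Put $R_I=Z_I-W_I-\bW_I$. Then $F_I-H_I=R_I+O(h^2)$, and by (\ref{chen}) and (\ref{center}),
\[R_I-R_{I'}-R_{I''}=\Gamma(Z_{I'}-W_{I'},Z_{I''})+\Gamma(W_{I'},Z_{I''}-W_{I''})+M_I.\]
The three terms have weak norm $O(h^{3/2})$, by (\ref{weakprod}), (\ref{indep}) and (\ref{weakterms}) respectively. Repeated bisection gives, for all large $n$,
\[\Big|R_I-\sum_{J\in\Delta_n,\,J\subset I}R_J\Big|_w\le C\sum_{j\ge0}2^j(2^{-j}h)^{3/2}\le Ch^{3/2}.\]
The $R_J$ are independent and centered, with weak norm $O(2^{-n})$. So the weak norm of their sum is $O(2^{-n/2})$. Letting $n\to\infty$ proves the claim. \eop

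Now let $F$ be as in Proposition~\ref{prarray}. After decreasing $h_0$, Lemma~\ref{lesew}(a) applies. The array $\hat F$ differs from $F$ by $O(h^{3/2})$ in $L^p$, and is infinitesimal by Chebyshev's inequality. So we may and will assume that $F$ is multiplicative. Take $b$, $V_k$ and $\beta^k$ from Lemmas \ref{lemean} and \ref{lenoise}, and define $W^N$ and $\bW^N$ by (\ref{trunc}). Consider the following conditions as $N\to\infty$.
\vspace{1.5ex}

\noindent(A) \ $W^N_1$ converges in $L^p$.

\noindent(B) \ $\bW^N_{0,1}$ converges in $L^p$.
\vspace{1.5ex}

\noindent Under (A), $W=\sum_kV_k\beta^k$ is an adapted Wiener process in $X$, and $|Z_I-W_I|_w=O(h)$ by (\ref{weaklin}). Under (B) it is $\Gamma$-integrable. Lemma~\ref{leexp} then gives Proposition~\ref{prarray}.

\section{Verification of (A) and (B)} \label{secAB}

Both conditions are trivial if there are finitely many $\beta^k$, so suppose there are infinitely many. Let
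\[F^N_I=E[F_I\mid\beta^1,\ldots,\beta^N].\]
The increments of the $\beta^k$ outside $I$ are independent of the increments of $x$ in $I$. So it suffices to condition on the increments of $\beta^1,\ldots,\beta^N$ in $I$, and $F^N$ is an array. For the same reason, $F_{I'}$ and $F_{I''}$ remain independent under the conditioning. Since $\Gamma$ is bilinear, $F^N$ is multiplicative.

The array $F^N$ has the same means as $F$, and $\|F^N_I\|_p\le\|F_I\|_p$. Taking conditional expectations in (\ref{weaklin}) gives $|F^N_I-E(F^N_I)-W^N_I|_w\le Ch$. The process $W^N$ is finite dimensional, so it is $\Gamma$-integrable. Let $\Lambda_N<\infty$ be the number (\ref{Lambda}) formed with $W^N$. By Lemma~\ref{leexp},
\begin{equation}
\|F^N_I-bh-W^N_I-\bW^N_I\|_p\le80(\Lambda_N\sqrt h)^3\qquad\mbox{if }h\le h_0\mbox{ and }\Lambda_N\sqrt h\le1/30. \label{expN}
\end{equation}
To separate the terms of first and second order, we use the following consequence of the triangle inequality:
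\begin{equation}
\max(\|\xi\|_p,\|\eta\|_p)\le\|\xi+\eta\|_p\qquad\mbox{if }(\xi,\eta)\stackrel{d}{=}(-\xi,\eta). \label{sym}
\end{equation}

\begin{lemm} \label{lebdd}
The sequence $\Lambda_N$ is bounded.
\end{lemm}

\pf Suppose that $\Lambda_N\to\infty$ along a subsequence. Along it, choose a dyadic interval $I$ of length $h=h_N$ such that
\[1/320\le u=\Lambda_N\sqrt h\le1/160.\]
Then $h_N\to0$. For large $N$, $\Lambda_N$ equals $\|W^N_1\|_p$ or $\|\bW^N_{0,1}\|_p^{1/2}$. By (\ref{scale}), either $\|W^N_I\|_p=u$ or $\|\bW^N_I\|_p=u^2$. Therefore, by (\ref{sym}) and (\ref{expN}),
\[u^2\le\|W^N_I+\bW^N_I\|_p\le\|F_I\|_p+\|b\|h+80u^3\le\|F_I\|_p+\|b\|h+u^2/2.\]
This is impossible for large $N$, since $\|F_I\|_p+\|b\|h\to0$ while $u\ge1/320$. \eop

\begin{lemm}
Conditions {\rm(A)} and {\rm(B)} hold.
\end{lemm}

\pf By Lemma~\ref{lebdd}, for all small $h$ the left side of (\ref{expN}) is at most $Ch^{3/2}$, uniformly in $N$. For fixed $I$, the conditional expectations $F^N_I$ converge in $L^p$ as $N\to\infty$. (This case of the martingale convergence theorem holds in every Banach space.) Hence
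\[\limsup_{M,N\to\infty}\big\|(W^N_I-W^M_I)+(\bW^N_I-\bW^M_I)\big\|_p\le2Ch^{3/2}.\]
Changing the signs of all the $\beta^k$ changes the sign of the first difference and preserves the second. So (\ref{sym}) and scaling give
\[\limsup_{M,N\to\infty}\|W^N_1-W^M_1\|_p\le2Ch,\qquad
\limsup_{M,N\to\infty}\|\bW^N_{0,1}-\bW^M_{0,1}\|_p\le2C\sqrt h.\]
The left sides do not depend on $h$, so they vanish. \eop

This completes the proof of Proposition~\ref{prarray}.

\section{Existence and uniqueness of the development} \label{secdev}

The following lemma is deterministic. The induction in its proof is that of Davie \cite{davie}. For a partition $\pi$ of an interval, $g_\pi$ denotes the ordered product of the $g_J$ over the intervals $J$ of $\pi$.

\begin{lemm} \label{ledev}
Let $g_{s,t}\in G$, $0\le s\le t\le T$, be continuous in $(s,t)$, with $g_{t,t}=e$. Suppose that for some $\theta>1$ and all $s\le t\le u$ with $u-s$ small,
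\[r(g_{s,u},\,g_{s,t}g_{t,u})\le K(u-s)^\theta.\]
Then there is a continuous path $x_t$ with $x_0=e$ and $r(x_{s,t},g_{s,t})=O((t-s)^\theta)$.

If $y_t$ is any continuous path and $\pi_n$ are partitions of $[s,t]$ with $\sum_{J\in\pi_n}r(y_J,g_J)\to0$, then $g_{\pi_n}\to y_{s,t}$. In particular, $x_t$ is unique.
\end{lemm}

\pf Choose $\kappa>1$ with $\lambda=(1+\kappa)2^{-\theta}<1$. Take $\epsilon$ so small that, on intervals $[u,t]$ of length at most $\epsilon$, the hypothesis holds and $\|\Ad((g_{u,v}g_{v,t})^{-1})\|\le\kappa$. We claim that for every partition $\pi$ of $[s,t]$ with $t-s\le\epsilon$,
\begin{equation}
r(g_\pi,g_{s,t})\le K'(t-s)^\theta,\qquad K'=2K/(1-\lambda). \label{davie}
\end{equation}

Use induction on the number of intervals. Let $u<v$ be the consecutive points of $\pi$ with $u\le(s+t)/2<v$. Replace the product over $[v,t]$ by $g_{v,t}$, and then the product over $[s,u]$ by $g_{s,u}$. By left invariance and (\ref{right}),
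\[r(g_\pi,\,g_{s,u}g_{u,v}g_{v,t})\le(1+\kappa)K'2^{-\theta}(t-s)^\theta.\]
Two applications of the hypothesis give $r(g_{s,u}g_{u,v}g_{v,t},\,g_{s,t})\le2K(t-s)^\theta$, and (\ref{davie}) follows.

By (\ref{davie}), after decreasing $\epsilon$ we have $\|\Ad(g_\pi^{-1})\|\le2$ for all these products. If $\pi'$ refines $\pi$, replacing the factors one at a time gives $r(g_{\pi'},g_\pi)\le2K'\sum_{J\in\pi}|J|^\theta$. So $g_\pi$ has a limit $x_{s,t}$ as the mesh tends to $0$. These limits satisfy $x_{s,u}=x_{s,t}x_{t,u}$ and the bound (\ref{davie}). They are therefore the increments of a continuous path with the required property.

For the last claim, change $y_J$ to $g_J$ one factor at a time, from left to right. By (\ref{right}),
\[r(g_{\pi_n},y_{s,t})\le\sup_{s\le u\le t}\|\Ad(y_{u,t}^{-1})\|\sum_{J\in\pi_n}r(y_J,g_J),\]
and the supremum is finite by continuity. \eop

\begin{prop} \label{prdev}
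Let $b\in\g$ and let $W$ have an area. Then $(b,W)$ has a unique development $x_t$. It is a Brownian motion, it satisfies {\rm(\ref{logx})}, and on every interval its increments generate the same $\sigma$-field as those of $W$, up to null sets.
\end{prop}

\pf Take $\alpha\in(1/3,1/2)$. By (\ref{bch}), (\ref{holder}) and (\ref{chen}), a.s.\ and for small $u-s$,
\[\log(e^{\Xi_{s,t}}e^{\Xi_{t,u}})=\Xi_{s,t}+\Xi_{t,u}+\tfrac12[W_{s,t},W_{t,u}]+O((u-s)^{3\alpha})=\Xi_{s,u}+O((u-s)^{3\alpha}).\]
Lemma~\ref{ledev}, with $g_{s,t}=e^{\Xi_{s,t}}$ and $\theta=3\alpha$, gives a unique development. Its increment $x_{s,t}$ is the limit of the products $g_\pi$ over uniform partitions of $[s,t]$. So it is a measurable function, depending only on $t-s$, of the increments of $W$ on $[s,t]$. Thus $x_t$ is a Brownian motion.

By (\ref{dev}), the sum in (\ref{logx}) equals $bt+W_t+\sum_Ia_I+o(1)$ a.s. By (\ref{scale}), $\sum_Ia_I$ is distributed as $2^{-n}$ times a sum of at most $2^nt$ independent copies of the centered variable $a_{0,1}$. It tends to $0$ in probability by the law of large numbers in $\g$. This proves (\ref{logx}), which also expresses the increments of $W$ on any interval through those of $x$. \eop

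\section{Representation of a Brownian motion} \label{secrep}

Let $x_t$ be a Brownian motion in $G$. Fix a ball $U\subset\g$ around $0$, so small that (\ref{bch}) holds on $U\times U$ and $\|\ad\xi\|\le2\|e^{\ad\xi}-1\|$ on $U$. Put
\[\ell_I=\log x_I\ \mbox{ if }x_I\in\exp U,\qquad\ell_I=0\ \mbox{ otherwise}.\]
Let $\Omega_I$ be the event that $x_I$, $x_{I'}$ and $x_{I''}$ all belong to $\exp U$.

\begin{lemm} \label{leexit}
For all $\varepsilon>0$ and $m\ge1$, $P(r(e,x_I)\ge\varepsilon)=O(h^m)$. In particular, $\ell$ is an infinitesimal array and $P(\Omega_I^c)=O(h^m)$.
\end{lemm}

\pf Let $q_\varepsilon(h)=P(\sup_{t\le h}r(e,x_t)\ge\varepsilon)$. Divide $[0,1]$ into $1/h$ intervals. By independence and the uniform continuity of the paths, $(1-q_\varepsilon(h))^{1/h}\to1$, so $q_\varepsilon(h)=o(h)$. A continuous path that reaches distance $m\varepsilon$ by time $h$ makes $m$ successive displacements of size $\varepsilon$, each within time $h$. The strong Markov property gives $q_{m\varepsilon}(h)\le q_\varepsilon(h)^m$. \eop

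The group law is not of the form $\star$ in exponential coordinates. We overcome this by applying Proposition~\ref{prarray} twice, first in the adjoint representation. Let ${\cal A}$ be the norm closed algebra of operators on $\g$ generated by $\ad\g$. It is separable.

\begin{lemm} \label{lead}
For every $p\ge2$, $\|\ad\ell_I\|_p=O(\sqrt h)$.
\end{lemm}

\pf Take $X={\cal A}$, let $\Gamma$ be the product of operators, and put $F_I=e^{\ad\ell_I}-1$. This array is bounded and infinitesimal. Since $\Ad$ is a homomorphism, $\delta F_I=0$ on $\Omega_I$. So $\|\delta F_I\|_p=O(h^{3/2})$ by Lemma~\ref{leexit}. Proposition~\ref{prarray} and (\ref{scale}) give $\|F_I\|_p=O(\sqrt h)$, and $\|\ad\ell_I\|\le2\|F_I\|$. \eop

This does not yet bound $\ell_I$, because $\ad$ may have a kernel and its range may not be closed. But it does control the remainder in (\ref{bch}), and the cubic terms become bilinear once $(\ad\ell_I)^2$ is added as a second coordinate.

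\begin{lemm} \label{lelog}
For every $p\ge2$, there are $b\in\g$ and an adapted Wiener process $W$ in $\g$, having an area, such that
\begin{equation}
\|\ell_I-bh-W_I-a_I\|_p=O(h^{3/2}). \label{logexp}
\end{equation}
\end{lemm}

\pf Take $X=\g\oplus{\cal A}$, $F_I=(\ell_I,(\ad\ell_I)^2)$ and
\[\Gamma\big((\xi,S),(\eta,T)\big)=\big(\tfrac12[\xi,\eta]+\tfrac1{12}(S\eta+T\xi),\ \ \ad\xi\,\ad\eta+\ad\eta\,\ad\xi\big).\]
The array $F$ is bounded and infinitesimal. Let $\rho_I=\|\ad\ell_{I'}\|+\|\ad\ell_{I''}\|$. On $\Omega_I$, the first component of $\delta F_I$ is $O(\rho_I^3)$ by (\ref{bch}). Applying $\ad$ to (\ref{bch}) gives
\[\ad\ell_I=\ad\ell_{I'}+\ad\ell_{I''}+O(\rho_I^2).\]
Squaring this shows that the second component is $O(\rho_I^3)$ as well. By Lemma~\ref{lead} with exponent $3p$, and by Lemma~\ref{leexit}, $\|\delta F_I\|_p=O(h^{3/2})$.

Proposition~\ref{prarray} now expands $F_I$ in terms of a vector $(b,\tilde b)$ and an adapted $\Gamma$-integrable Wiener process $(W,\tilde W)$. In the second component of this expansion, every term other than $\tilde W_I$ is $O(h)$ in $L^p$; for $(\ad\ell_I)^2$ this is Lemma~\ref{lead}. As $\|\tilde W_I\|_p=\sqrt h\,\|\tilde W_1\|_p$, we get $\tilde W=0$.

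The first component of $\Gamma((\xi,0),(\eta,0))$ is $\frac12[\xi,\eta]$. So the first component of the iterated integral of $(W,0)$ is an area for $W$, and the first component of the expansion is (\ref{logexp}). \eop

\noindent{\bf Proof of Theorem~\ref{thmain}} \ Take $(b,W)$ from Lemma~\ref{lelog} and fix a dyadic rational $t$. By (\ref{logexp}), the sum of $\|\ell_I-\Xi_I\|$ over $I\in\Delta_n$ with $I\subset[0,t]$ has expectation $O(2^{-n/2})$. So it tends to $0$ a.s. By continuity of the paths, $x_I=e^{\ell_I}$ for all these $I$ when $n$ is large. Hence
\[\sum_{I\in\Delta_n,\,I\subset[0,t]}r(x_I,e^{\Xi_I})\to0\quad\mbox{a.s.}\]
The development of $(b,W)$ has the same property. By the last part of Lemma~\ref{ledev}, it agrees with $x$ at $t$, and by continuity at all times.

Proposition~\ref{prdev} supplies the converse, the equality of the $\sigma$-fields, and (\ref{logx}). Formula (\ref{logx}) shows that $(b,W)$ is unique and that the distribution of $x$ determines $(b,\gamma)$. In turn $(b,\gamma)$ determines the distribution of $x$, since $x$ is a measurable function of $b$ and $W$. \eop

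\noindent{\bf Proof of Corollary~\ref{comart}} \ The H\"older property follows from (\ref{holder}) and (\ref{dev}). By uniqueness, the pair in Lemma~\ref{lelog} does not depend on $p$ or $U$. Take $p=3$, and take $U$ inside the ball in the hypothesis on $f$. By (\ref{logexp}),
\[E(\ell_I)=bh+O(h^{3/2}),\qquad\|\ell_I-W_I\|_2=O(h),\qquad\|\ell_I\|_3=O(\sqrt h).\]
Taylor's formula and Lemma~\ref{leexit} then give $Ef(gx_I)-f(g)=hLf(g)+O(h^{3/2})$, uniformly in $g$. The function $Lf$ is bounded and continuous. Summing over a dyadic partition and letting its mesh tend to $0$ proves the martingale property at dyadic times, and hence at all times. \eop

\section{Admissible measures} \label{secadm}

We now prove Theorem~\ref{thadm}. Part (a) uses the dyadic construction of the area from \cite{llq}. That paper also brought out the dependence of the area on the choice of a tensor norm, which underlies the example in (b).
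\vspace{2ex}

\noindent{\bf Proof of (a)} \ Let $\sigma_n$ be the sum of $\frac12[W_{I'},W_{I''}]$ over $I\in\Delta_n$ with $I\subset[0,1]$. The $2^n$ terms are independent and symmetric, with $L^q$ norm $O(2^{-n})$. Since $\g$ has type $q$, $\|\sigma_n\|_q\le C2^{n/q-n}$. So $\sum_n\sigma_n$ converges in $L^q$, and by the equivalence of moments also in $L^2$. Its partial sums are the dyadic Riemann sums of $\frac12\int_0^1[W_t,dW_t]$. Hence its sum is an area for $W$. \eop

For (b), we first estimate a trace norm, denoted by $\|\cdot\|_{\rm tr}$.

\begin{lemm} \label{letrace}
Let $Y_t$ and $Y'_t$ be independent Wiener processes in $\bR^n$, each with covariance $t/n$ times the identity, and let
\[Q_n=\frac12\int_0^1\big(Y_t\otimes dY'_t-dY_t\otimes Y'_t\big).\]
Then $E\|Q_n\|_{\rm tr}\to\infty$ as $n\to\infty$.
\end{lemm}

\pf We have $Q_n=\int_0^1\!\int_0^1\frac12{\rm sgn}(t-s)\,dY_s\otimes dY'_t$. The skew-adjoint operator on $L^2[0,1]$ with kernel $\frac12{\rm sgn}(t-s)$ has eigenfunctions $e^{i\pi(2k+1)t}$ and eigenvalues $1/(i\pi(2k+1))$, $k\in\mathbb{Z}$. So its singular values $s_k$ are not summable. The singular value decomposition gives
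\[Q_n=\sum_{k\ge1}s_k\,\xi_k\otimes\eta_k,\]
where all the $\xi_k$ and $\eta_k$ are independent copies of $Y_1$. By Jensen's inequality, $E\|Q_n\|_{\rm tr}\ge E\|\sum_{k\le m}s_k\xi_k\otimes\eta_k\|_{\rm tr}$ for every $m$. As $n\to\infty$, the Gram matrices of $(\xi_k)_{k\le m}$ and $(\eta_k)_{k\le m}$ tend to the identity in probability. Hence $\liminf_nE\|Q_n\|_{\rm tr}\ge\sum_{k\le m}s_k$, and $m$ is arbitrary. \eop

\noindent{\bf Proof of (b)} \ The Lie algebra consists of the compact skew-adjoint operators, and we may use the operator norm. For a contraction $T$ on $\bR^n$ and column vectors $y,y'\in\bR^n$, define the skew-symmetric matrix of size $n+2$
\[D_T(y,y')=\begin{pmatrix}0&y^\top&0\\-y&0&Ty'\\0&-(Ty')^\top&0\end{pmatrix}.\]
Its norm is at most $|y|+|y'|$. The upper right entry of $[D_T(y,y'),D_T(z,z')]$ is $\langle y,Tz'\rangle-\langle z,Ty'\rangle$.

By Lemma~\ref{letrace}, choose $n_j$ with $E\|Q_{n_j}\|_{\rm tr}\ge8^j$. Take independent pairs $(Y^j,Y'^j)$ in dimension $n_j$ as in that lemma, and form $Q_{n_j}$ from the $j$-th pair. By compactness there is a finite set ${\cal T}_j$ of contractions such that
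\[\max_{T\in{\cal T}_j}|{\rm Trace}(T^\top Q)|\ge\tfrac12\|Q\|_{\rm tr}\]
for all $n_j\times n_j$ matrices $Q$. Define a block diagonal operator on $\ell^2$ by
\[W_t=\bigoplus_{j\ge1}\ \bigoplus_{T\in{\cal T}_j}2^{-j}D_T(Y^j_t,Y'^j_t).\]
The $j$-th group of blocks has finite rank, and its norm has $L^2$ norm at most $2^{1-j}\sqrt t$. So the series converges in $\g$ and defines a Wiener process.

Suppose that $W$ has an area. The upper right entry of the block $(j,T)$ is a linear functional on $\g$ of norm at most one. By (\ref{scalar}), its value on $a_{0,1}$ is $4^{-j}\,{\rm Trace}(T^\top Q_{n_j})$. Taking the maximum over $T\in{\cal T}_j$ gives
\[E\|a_{0,1}\|\ge\tfrac12\,4^{-j}E\|Q_{n_j}\|_{\rm tr}\ge2^{j-1}\]
for every $j$, which is impossible. Thus the distribution of $W_1$ is not admissible, and by Theorem~\ref{thmain} it belongs to no Brownian motion in $G$. \eop

\end{document}
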